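\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\HSpin}{HSpin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title{Spinors with nontrivial stabilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

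\begin{abstract}
Garibaldi and Guralnick proved that spin and half-spin groups in dimension $n>14$ act generically freely on suitable spinor modules. For each of these modules, and in every characteristic, we find the exact codimension of the locus where the stabilizer group scheme is nontrivial. For a (half) spin module $V$ it is $\frac14\dim V-2n+7$ if $n\ge17$, and it is $8$ if $n=15$. For $n>20$, but not for $n=20$, the codimension stays the same when the nonclosed orbits are added to this locus. As a consequence, for $n$ not divisible by $4$, the number of parameters needed for $\Spin_n$-torsors over fields also suffices over noetherian rings with infinite residue fields, up to a Krull dimension exponential in $n$.
\end{abstract}

\maketitle

\section{Introduction}

A representation $M$ of an algebraic group $G$ is \emph{generically free} if the points of some dense open subset have trivial stabilizer, in the sense of group schemes. Such a representation describes all $G$-torsors over infinite fields by means of $\dim M-\dim G$ parameters. This is the source of the upper bounds in the computation of the essential dimension of $\Spin_n$ by Brosnan--Reichstein--Vistoli \cite{BRV} and Chernousov--Merkurjev \cite{CM} in characteristic zero, by Garibaldi--Guralnick \cite{GG} in odd characteristic, and by Totaro \cite{Totaro} in characteristic $2$.

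Call the closure of the set of points with nontrivial stabilizer the \emph{nonfree locus}. Generic freeness says that it has codimension at least $1$. The purpose of this paper is to compute that codimension for spinors.

\subsection*{The nonfree locus}
All groups are split. Let $V$ be a (half) spin representation of $\Spin_n$, so $\dim V=2^{\lfloor (n-1)/2\rfloor}$. For even $n$, let $W$ be the vector representation. When $4$ divides $n$, the image of $\Spin_n$ in $\GL(V)$ is denoted by $\HSpin_n$. The main theorem of \cite{GG} states that the following pairs $(G,M)$ are generically free over every field:
\begin{enumerate}
\item[(a)] $(\Spin_n,V)$, for $n>14$ not divisible by $4$;
\item[(b)] $(\HSpin_n,V)$, for $n\ge20$ divisible by $4$;
\item[(c)] $(\Spin_n,V\oplus W)$, for $n\ge16$ divisible by $4$.
\end{enumerate}
Put
\[
c(n):=\tfrac14\dim V-2n+7.
\]

\begin{thm}\label{MT}
Let $(G,M)$ be one of the pairs \textup{(a)--(c)}, over an arbitrary field. The codimension of the nonfree locus in $M$ is
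\[
d=\begin{cases}
8&\text{if $n=15$ or $16$;}\\
n&\text{in case \textup{(c)} with $n\ge20$;}\\
c(n)&\text{in cases \textup{(a)} and \textup{(b)} with $n\ge17$.}
\end{cases}
\]
In the last case there is only one component of codimension $d$, and it consists of the vectors fixed by some long root subgroup. Furthermore, in cases \textup{(a)} and \textup{(b)} the nonfree locus of the adjoint group acting on $\PP(V)$ also has codimension $d$.
\end{thm}

The first values in cases (a) and (b) are:
\[
\begin{array}{c|rrrrrrrrr}
n&15&17&18&19&20&21&22&23&24\\ \hline
\dim V&128&256&256&512&512&1024&1024&2048&2048\\
d&8&37&35&97&95&221&219&473&471
\end{array}
\]

In characteristic zero the inequality $d\ge1$ goes back to \cite{AP} and \cite{Popov}. Since \cite{GG}, generic stabilizers have been determined for all faithful irreducible representations of simple groups, and on the level of points also for their projective spaces, see \cite{GL}, \cite{GG:large}, and \cite{GG:gen}. These results concern points in general position, and we know of no earlier computation of $d$. For $n>20$ the estimates in \cite[\S3]{GG} implicitly give $d\ge\frac14\dim V-\dim G+\rank G$ in cases (a) and (b); for $n=22$ this is $36$. For $n\le20$ that paper establishes only $d\ge1$, with the help of a computer in characteristic $2$. Our proof uses neither their theorem nor a computer.

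\subsection*{Closed orbits}
For invariant theory one wants the orbits to be closed as well as free. This costs nothing once $n>20$.

\begin{thm}\label{closed}
Let $(G,V)$ be as in \textup{(a)} or \textup{(b)}, over an algebraically closed field. Consider the closure of the set of vectors whose stabilizer is nontrivial or whose orbit is not closed. If $n>20$, it has codimension $c(n)$. If $n=20$, it has codimension at most $85<c(20)$.
\end{thm}

\subsection*{Torsors over rings}
The codimension of the nonfree locus controls how far one can go beyond fields in parametrizing torsors.

\begin{cor}\label{rings}
Let $G$, $M$ and $d$ be as in Theorem \ref{MT}, with $G$ and $M$ taken over $\Z$. There is a $G$-torsor $M^\circ\to Q$, where $Q$ is a smooth algebraic space of finite type and relative dimension $\dim M-\dim G$ over $\Z$, with the following property. If $R$ is a noetherian ring with infinite residue fields and $\dim R<d$, then every $G$-torsor over $R$ is a pullback of $M^\circ\to Q$.

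In cases \textup{(a)} and \textup{(b)}, and in case \textup{(c)} when $n$ is a power of $2$, the relative dimension of $Q$ equals the essential dimension of $G$ over every field.
\end{cor}

In those cases, then, the base is as small as it could be even for torsors over fields. For example, the $814$ parameters needed for $\Spin_{21}$-torsors over fields are enough up to Krull dimension $220$.

For semilocal rings containing an infinite field, a statement of this kind holds for all linear algebraic groups \cite[Cor.~1.5]{RT}. Torsors that are versal for rings of bounded dimension were constructed by First--Reichstein--Williams \cite{FRW} and First \cite{First}, on bases whose dimension grows with the bound. We derive the corollary by the method of \cite{FRW}; the new input is the value of $d$.

We do not determine the codimension in Theorem \ref{closed} for $n\le20$, and we do not know whether the hypotheses on $R$ in Corollary \ref{rings} can be weakened.

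\subsection*{Remarks on the proof}
As in \cite{AP} and \cite{GG}, we compare the dimension of a conjugacy class with the codimension of a fixed space. The use of tensor decompositions and specialization to bound fixed spaces is taken from \cite{GG}.

There is no case analysis for semisimple elements of odd prime order $\ell$. Whatever the base field, we move such an element to the Lie algebra in characteristic $\ell$ and there deform it to a nilpotent element. Deformations of this sort, within one characteristic, appear in \cite[\S2]{GG} and \cite{GG:large}.

\subsection*{Notation}
Codimensions do not change under field extension, so until \S\ref{rings.sec} we work over an algebraically closed field $k$. Put $N:=\dim V$.

Fix $m\ge8$. Let $W$ have dimension $2m$, with quadratic form $q$, polar form $B$, and hyperbolic basis $e_1,\dots,e_m,f_1,\dots,f_m$. The Clifford algebra $C(W)$ acts on the exterior algebra $\Lambda$ on $e_1,\dots,e_m$. The even and odd parts of $\Lambda$ are the half-spin modules $V$ and $V'$, in either order, and $N=2^{m-1}$. We identify $\so(W)$ with $\Lambda^2W$, where $a\wedge b$ acts by $w\mapsto B(b,w)a-B(a,w)b$. The roots are $\pm\e_i\pm\e_j$, and the weights of $V$ are the $\frac12(\pm\e_1\pm\dots\pm\e_m)$ in which the number of minus signs has a given parity.

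We regard $\Spin_{2m-1}$ and $\SO_{2m-1}$ as the stabilizers of a vector $w_0\in W$ with $q(w_0)=1$. Then $V$ restricts to the spin representation of $\Spin_{2m-1}$, and $c(2m-1)=c(2m)+2$.

\section{Fixed spaces of witnesses}

Let $\Gamma$ be either $\SO(W)$ or its adjoint quotient. A \emph{witness} in $\Gamma$ is one of the following:
\begin{itemize}
\item a unipotent element $u\ne1$, with $u^2=1$ if $\car k=2$;
\item a nilpotent element $x\ne0$ of $\Lie(\Gamma)$, with $x^{[2]}=0$ if $\car k=2$;
\item a noncentral subgroup $\mu_\ell$ of a maximal torus, where $\ell$ is a prime, possibly equal to $\car k$.
\end{itemize}

\begin{lem}\label{witness}
Let $H$ be a nontrivial closed subgroup scheme of $\Gamma$ that meets the center trivially. Then $H$ or $\Lie(H)$ contains a witness.
\end{lem}

\begin{proof}
If $H(k)\ne1$, then $H(k)$ has a nonidentity element that is unipotent or semisimple. In the first case a power of it is a witness. In the second, $H$ meets a maximal torus nontrivially, and the intersection contains some $\mu_\ell$.

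If $H(k)=1$, then $p:=\car k$ is positive and $\Lie(H)\ne0$. So $\Lie(H)$ contains an $x\ne0$ with $x^{[p]}\in\{0,x\}$, see \cite[\S2.3]{SF}. If $x^{[p]}=0$ we are done. Otherwise $x$ lies in $\Lie(T)$ for a maximal torus $T$ \cite[11.8]{Borel}. The subgroup of height one with Lie algebra $kx$ is then a copy of $\mu_p$ in $H\cap T$.
\end{proof}

A central isogeny is an isomorphism on the unipotent radical of a Borel subgroup. Hence a unipotent or nilpotent witness has a unique unipotent or nilpotent lift to $\Spin(W)$ or its Lie algebra, and we let it act on $V$ and $W$ through that lift. For a witness $\mu_\ell$, the \emph{eigenspaces} on $V$ are those of its preimage in $\Spin(W)$. In all cases, a witness fixes a point of $\PP(V)$ exactly when the corresponding line lies in an eigenspace.

We sort the witnesses into \emph{families}. The subgroups $\mu_\ell$ are sorted by conjugacy. The unipotent elements $u$ are sorted by their partition on $W$ and by whether $(u-1)W$ is totally singular, and likewise for the nilpotent elements. For a witness $s$, define:
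\begin{itemize}
\item $f(s)$, the largest dimension of an eigenspace on $V$ of a member of its family;
\item $D(s)$, the dimension of its family, which for $\mu_\ell$ is the number of roots that are nontrivial on it;
\item $\rho(s)$, the codimension of its fixed space on $W$ (for $\mu_\ell$, only when $\Gamma=\SO(W)$).
\end{itemize}
Finally, put
\[
\delta(s):=N-f(s)-D(s).
\]

\begin{lem}\label{count}
The closure of the set of points of $\PP(V)$ fixed by some member of the family of $s$ has codimension at least $\delta(s)$. If $\Gamma=\SO(W)$, the analogous closed subset of $\PP(V)\times W$ has codimension at least $\delta(s)+\rho(s)$. As $s$ varies, only finitely many closed sets arise.
\end{lem}

\begin{proof}
For unipotent and nilpotent witnesses, project from the variety of pairs consisting of a member of the family and a fixed point. There are finitely many such families.

For $s=\mu_\ell$ in a fixed maximal torus $T$, the set in question is the union of the $\Gamma\cdot\PP(E)$, respectively $\Gamma\cdot(\PP(E)\times W^s)$, over the eigenspaces $E$. Both $E$ and $W^s$ are stable under $T$ and under the root subgroups that centralize $s$. These generate a subgroup of codimension $D(s)$, which gives the bounds. Since $E$ and $W^s$ are sums of weight spaces, there are finitely many possibilities for them.
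\end{proof}

The rest of this section estimates $f(s)$.

\subsection*{Tensor decompositions}
Let $W=W_0\perp W_1\perp\dots\perp W_t$ with $W_0\ne0$. Suppose $s$ is a product of unipotent elements of the groups $\Spin(W_i)$ for $i\ge1$, or a sum of nilpotent elements of their Lie algebras. Let $\Delta_i$ be the spin module for $W_i$, or the sum of the two half-spin modules if $\dim W_i$ is even. Then
\begin{equation}\label{tensor}
\frac{\dim V^s}{N}=\frac{\dim(\Delta_1\otimes\dots\otimes\Delta_t)^s}{\dim(\Delta_1\otimes\dots\otimes\Delta_t)}.
\end{equation}
Indeed, an anisotropic vector of $W_0$ gives an isomorphism $V\to V'$ commuting with $s$. So the proportion of fixed vectors is the same for $V$, for $\Lambda$, and for $C(W)$, which is a sum of copies of $\Lambda$. But $C(W)$ is free over $C_0(W_1)\otimes\dots\otimes C_0(W_t)$, and $C_0(W_i)$ is a sum of copies of $\Delta_i$.

Write $J_a$ for a Jordan block of size $a$. In every characteristic, and for unipotent as well as nilpotent operators, $J_a\otimes J_b$ has $\min(a,b)$ blocks. In particular, tensoring with $J_2$ at most doubles the number of blocks.

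\subsection*{Elements with totally singular image}
Let $a_1,b_1,\dots,a_r,b_r$ be a basis of a totally singular subspace $U\subset W$, and put $x=\sum a_i\wedge b_i$. We say that a witness has \emph{type $\mathsf A_r$} if it acts on $W$ as such an $x$ or as $1+x$. Its lift to $C(W)$ is $\sum a_ib_i$ or $\prod(1+a_ib_i)$. The witnesses of type $\mathsf A_1$ are the \emph{root elements}.

\begin{lem}\label{typeA}
A witness of type $\mathsf A_r$ has $\rho=2r$ and $D=2r(2m-2r-1)\le m^2-m$. Moreover $f=\frac34N$ if $r=1$, $f=\frac58N$ if $r=2$, and $f\le\frac9{16}N$ if $r\ge3$.
\end{lem}

\begin{proof}
The subspace $U$ depends on $2r(2m-2r)-r(2r+1)$ parameters, and $x\in\Lambda^2U$ on $r(2r-1)$ more.

For $r\le3$ apply \eqref{tensor} with $4$-dimensional spaces $W_i\ni a_i,b_i$. Each $\Delta_i$ is $X:=J_2\oplus2J_1$. The module $X$ has $3$ blocks, $X^{\otimes2}$ has $2+4+4=10$, and
\[
X^{\otimes3}=J_2^{\otimes3}\oplus6J_2^{\otimes2}\oplus12J_2\oplus8J_1
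\]
has at most $4+12+12+8=36$. For $r>3$, replacing $a_i$ by $ta_i$ for all $i>3$ gives a conjugate element when $t\ne0$ and one of type $\mathsf A_3$ when $t=0$. Now use semicontinuity.
\end{proof}

\subsection*{Unipotents and nilpotents in characteristic $\ne2$}
Here a family is an $\mathrm O(W)$-class. It is labeled by a partition $\pi=(\pi_1\ge\pi_2\ge\cdots)$ of $2m$ in which the even parts have even multiplicity. Closure of classes corresponds to dominance of partitions. If $t_1\ge t_2\ge\cdots$ is the transposed partition and $o$ is the number of odd parts, then
\begin{equation}\label{dimension}
D=m(2m-1)-z,\qquad\text{where}\quad 2z=\sum t_i^2-o=\sum(2i-1)\pi_i-o,
\end{equation}
and $\rho=2m-t_1$. The numbers $D$ and $t_1$ are even. See \cite[\S3]{Hesselink} and \cite{Jantzen} for nilpotent elements; the Cayley transform carries these facts over to unipotent ones.

We usually omit the parts equal to $1$. The partition $(2^{2r})$ is type $\mathsf A_r$.

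\begin{lem}\label{partitions}
Suppose $\car k\ne2$. If $\pi$ dominates a partition in the top row below, then $f/N$ is at most the number under it.
\[
\begin{array}{cccccc}
(3)&(3^2,2^2)&(3^3)&(3^5)&(5)&(7,5)\\ \hline
1/2&7/16&3/8&11/32&1/4&5/32
\end{array}
\]
\end{lem}

\begin{proof}
By semicontinuity it is enough to treat the six listed classes, on both $V$ and $V'$. Each has a part equal to $1$, so \eqref{tensor} applies.

A block of size $3$ contributes the factor $J_2$ and a block of size $5$ contributes $J_4$, because $\Spin_3=\SL_2$ and $\Spin_5=\Sp_4$. A block of size $7$ contributes $J_7\oplus J_1$, because $(7,1)$ is the regular class for $\Spin_8$ and so is preserved by triality. A pair of blocks of size $2$ contributes $X$. With $Y:=J_2\otimes J_2=J_3\oplus J_1$, the six tensor products are
\[
J_2,\quad Y\otimes X,\quad Y\otimes J_2,\quad Y\otimes Y\otimes J_2,\quad J_4,\quad (J_7\oplus J_1)\otimes J_4.
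\]
The fourth is $(J_3\otimes J_3\otimes J_2)\oplus2(J_3\otimes J_2)\oplus J_2$, with at most $6+4+1=11$ blocks. The others have $1$, $7$, $3$, $1$ and $5$ blocks.
\end{proof}

\subsection*{Unipotents and nilpotents in characteristic $2$}
For a unipotent witness $u$ or a nilpotent witness $x$, let $U$ be the image of $u-1$ or of $x$ on $W$. The kernel is $U^\perp$, so $U\subseteq U^\perp$. If $U$ is totally singular, the witness has type $\mathsf A_r$. (For $u$, note that $B((u-1)w,w)=q((u-1)w)=0$, so $u-1\in\so(W)$.) Otherwise we say that it has \emph{type $\mathsf C_j$}, where $j=\dim U$. The number $j$ is even, since $x$ is alternating and $u$ has trivial Dickson invariant.

\begin{lem}\label{typeC}
A witness of type $\mathsf C_j$ has $\rho=j$, $D\le j(2m-j)$, and $f\le\frac12N$.
\end{lem}

\begin{proof}
The $j$-dimensional subspaces with $U\subseteq U^\perp$ depend on $j(2m-j)-\binom j2$ parameters. We show that $\binom j2$ more determine the witness. We also exhibit a vector $y\in W$ such that $\xi y+y\xi$ is invertible in $C(W)$, where $\xi$, or $1+\xi$ in the unipotent case, is the lift of the witness.

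A nilpotent witness lies in $\Lambda^2U$, which gives the count. The restriction of $q$ to $U$ is the square of a nonzero linear form. We may therefore write $x=\sum a_i\wedge b_i$ in a basis of $U$ where $q(a_1)=1$ and all other basis vectors are singular. Then $\xi=\sum a_ib_i$. Choose $y$ with $B(y,b_1)=1$ and orthogonal to the other basis vectors. We get $\xi y+y\xi=a_1$.

A unipotent witness is determined by $U$ and its Wall form, defined on $U$ by $\omega((u-1)w,a)=B(w,a)$. This form is nondegenerate and symmetric, and $\omega(a,a)=q(a)$. So only its off-diagonal entries are free. As $\omega$ is not alternating, it has an orthonormal basis $a_1,\dots,a_j$. Then $u$ is the product of the commuting reflections in the $a_i$, and $1+\xi=a_1\cdots a_j$. Choose $y$ with $B(y,a_1)=1$ and orthogonal to $a_2,\dots,a_j$. We get $\xi y+y\xi=a_2\cdots a_j$.

In both cases $\xi y+y\xi$ maps $\ker(\xi|_V)$ injectively into $\xi V'$. The latter has dimension at most $\frac12N$ because $\xi^2=0$.
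\end{proof}

\subsection*{Diagonalizable witnesses}
For $s=\mu_\ell$, restricting characters of the maximal torus to $s$ gives a homomorphism $\chi$ with values in $\Z/\ell$, which is nonzero on the root lattice. The numbers $f$, $D$ and $\rho$ depend only on $\chi$ and not on $k$.

\begin{lem}\label{odd}
Let $s=\mu_\ell$ be a witness with $\ell$ odd. Over the algebraic closure of $\F_\ell$ there is a nilpotent witness $x$, not a root element, with $f(s)\le f(x)$, $D(s)=D(x)$ and $\rho(s)\ge\rho(x)$.
\end{lem}

\begin{proof}
As $\ell$ is odd, $\chi$ extends uniquely to the weight lattice. It can then be read as a diagonal element $h$ of $\so_{2m}$ over $\F_\ell$. The eigenspaces of $h$ on $V$ and on $W$ are spanned by the same sets of weights as those of $s$. We now work over $\overline{\F}_\ell$.

The roots that vanish on $h$ are those of a product of general linear groups and an even orthogonal group. This is a Levi subgroup of a proper parabolic subgroup $P$. Let $\mathfrak u$ be the Lie algebra of the unipotent radical of $P$, so that $D(s)=2\dim\mathfrak u$. By Richardson's theorem \cite{Richardson}, \cite[4.9]{Jantzen}, $\mathfrak u$ contains an element $x$ whose class has dimension $2\dim\mathfrak u$. Since $\dim\mathfrak u\ge2m-2$ and the class of a root element has dimension $4m-6$, $x$ is not a root element.

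The orbit of $h$ under the unipotent radical is closed in $h+\mathfrak u$. It is also open, as $\operatorname{ad}h$ is invertible on $\mathfrak u$. Thus $th+x$ is conjugate to $th$ for all $t\ne0$. For any scalar $a$, the kernel of $t(h-a)+x$ on $V$ or on $W$ therefore has the same dimension as that of $h-a$. Letting $t$ go to $0$ gives the two inequalities.
\end{proof}

\begin{lem}\label{two}
For a witness $\mu_2$, one of the following holds.
\begin{enumerate}
\item[(i)] $f=\frac12N$ and $D=j(2m-j)$ for some $j$, with $j=\rho$ if $\Gamma=\SO(W)$.
\item[(ii)] $\Gamma$ is adjoint, $f\le\frac9{16}N$, and $D=m^2-m$.
\end{enumerate}
\end{lem}

\begin{proof}
Two weights of $V$ belong to the same eigenspace when $\chi$ kills their difference. The value $\chi(2\e_a)$ does not depend on $a$, and it is $0$ if $\Gamma=\SO(W)$.

Suppose it is $0$. Then there is a proper nonempty subset $I$ of $\{1,\dots,m\}$ such that $\chi(\pm\e_a\pm\e_b)=1$ precisely when just one of $a,b$ lies in $I$. If $\Gamma=\SO(W)$, take $I=\{a:\chi(\e_a)=1\}$. This gives $D$ and $\rho$, with $j=2|I|$. For $a\in I$ and $b\notin I$, changing the signs of coordinates $a$ and $b$ interchanges the weights of the two eigenspaces. So (i) holds.

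Suppose it is $1$. After changing the signs of some $\e_a$, we have $\chi(\e_a-\e_b)=0$ and $\chi(\e_a+\e_b)=1$ for all $a\ne b$. Then $D=m^2-m$, and the eigenspace of a weight is given by its number of minus signs modulo $4$. Finally,
\[
\sum_{i\equiv r\bmod4}\binom mi=2^{m-2}+2^{m/2-1}\cos\frac{(m-2r)\pi}4\le\Bigl(\frac12+\frac1{16}\Bigr)N
\]
because $m\ge8$.
\end{proof}

In every case, $\rho$ is even and positive whenever it is defined. So $\rho\ge2$.

\section{Spinors fixed by a root element}

For a totally singular plane $U=\langle a,b\rangle$, let $V^U$ be the kernel of $ab$ on $V$. It is the fixed space of each root element with image $U$, and of the whole root subgroup $\{1+tab\}$.

Let $\Omega_n$ be the variety of totally singular planes in $W$ if $n=2m$, and in $w_0^\perp$ if $n=2m-1$. It parametrizes the long root subgroups of $\Spin_n$, and it is irreducible and projective of dimension $2n-7$. Hence
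\[
Z_n:=\bigcup_{U\in\Omega_n}V^U
\]
is a closed irreducible cone in $V$.

\begin{prop}\label{root}
For $n\ge17$, the codimension of $Z_n$ is $c(n)$.
\end{prop}

\begin{proof}
We first claim that $\dim(V^{U_0}\cap V^U)\le\frac58N$ for distinct $U_0,U\in\Omega_{2m}$. We may take $U_0=\langle e_1,e_2\rangle$. As a function of $U$, this dimension is upper semicontinuous and constant on Schubert cells. The stabilizer of $U_0$ is a maximal parabolic subgroup, so every Schubert variety of positive dimension contains the unique Schubert curve. We may therefore take $U=\langle e_1,e_3\rangle$. In the exterior algebra on $e_1,e_2,e_3$, the common kernel of $e_1e_2$ and $e_1e_3$ is spanned by $e_1$ and the four monomials of degree at least $2$. The claim follows.

Now fix $U_0\in\Omega_n$. The vectors of $V^{U_0}$ that lie in $V^U$ for some other $U\in\Omega_n$ form a set of dimension at most $\frac58N+2n-7$. For $n\ge17$ we have $2n-7<\frac18N$, so this set is not all of $V^{U_0}$.

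The variety of pairs $(U,v)$ with $U\in\Omega_n$ and $v\in V^U$ is irreducible of dimension $\frac34N+2n-7$. We have just shown that its projection onto $Z_n$ has a fiber consisting of one point. So $Z_n$ has the same dimension.
\end{proof}

\section{Proof of Theorem \ref{MT} for $n>16$}\label{large.sec}

\begin{prop}\label{large}
If $m\ge9$, then $\delta(s)>c(2m)$ for every witness $s$ that is not a root element.
\end{prop}

\begin{proof}
We prove this in all characteristics at once, so Lemma \ref{odd} lets us ignore $\mu_\ell$ for odd $\ell$. The other witnesses fall into the five rows below, where partitions refer to $\car k\ne2$. The last column is the resulting lower bound on $\delta$ for $m=9$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
\text{witness}&f/N\le&D\le&m=9\\ \hline
\mathsf A_2&5/8&8m-20&44\\
\mathsf A_r\ (r\ge3);\ \mu_2\text{ as in \ref{two}(ii)}&9/16&m^2-m&40\\
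\mathsf C_j;\ \mu_2\text{ as in \ref{two}(i)};\ \pi_1=3>\pi_3&1/2&m^2+m-2&40\\
\pi_1=\pi_3=3;\ \pi_1=4&3/8&3m^2/2&38.5\\
\pi_1\ge5&1/4&2m^2-2m&48
\end{array}
\]
The bounds on $f$ come from Lemmas \ref{typeA}, \ref{partitions}, \ref{typeC} and \ref{two}. In the fourth row, $\pi_1=4$ forces $\pi_2=4$, so $\pi$ dominates $(3^3)$.

Only the bounds on $D$ for partitions need comment. In the fifth row we use the dimension of the regular class. In the fourth, $\sum t_i^2\ge m^2$ and $o\le2m$, so \eqref{dimension} gives $D\le3m^2/2$. In the third, $t_3\in\{1,2\}$ and $o=t_1-t_2+t_3$, so
\[
2z=(t_1-\tfrac12)^2+(t_2+\tfrac12)^2+t_3^2-t_3-\tfrac12\ge\tfrac12(2m-t_3)^2+t_3^2-t_3-\tfrac12>2(m-1)^2.
\]
Thus $z\ge(m-1)^2+1$, which is the stated bound.

As $c(18)=35$, the last column settles $m=9$. In general, a row with bounds $\varphi$ and $D_m$ gives
\[
\delta-c(2m)\ge(\tfrac34-\varphi)2^{m-1}-(D_m-4m+7).
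\]
When $m\ge9$ is increased by $1$, the first term doubles while $D_m-4m+7$ grows by a smaller factor. So the difference stays positive.
\end{proof}

\subsection*{Lines}
Suppose $n=2m\ge18$, and take $\Gamma$ to be adjoint. By Lemmas \ref{witness} and \ref{count} and Proposition \ref{large}, the nonfree locus in $\PP(V)$ is the union of $\PP(Z_n)$ and a closed set of codimension greater than $c(n)$.

The same is true for $n=2m-1\ge17$. To see this, take $\Gamma=\SO(W)$. Let $F\subset\PP(V)\times W$ be the closure of the set of points fixed by a witness other than a root element. Since $\rho\ge2$, it has codimension greater than $c(2m)+2=c(n)$. It is stable under $\SO(W)\times\Gm$, which is transitive on the anisotropic vectors of $W$. So its fiber over $w_0$ has codimension greater than $c(n)$ in $\PP(V)$. The stabilizer $\SO_n$ of $w_0$ is the adjoint group of $\Spin_n$, and it meets the center of $\Gamma$ trivially. By Lemma \ref{witness}, its nonfree locus lies in the union of that fiber and $\PP(Z_n)$.

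\subsection*{Vectors}
In cases (a) and (b), the center of $G$ acts faithfully on $V$ by scalars. For $v\ne0$, the stabilizer $G_v$ therefore embeds in the stabilizer of the line $kv$ in the adjoint group. So the nonfree locus in $V$ lies in the cone over the one in $\PP(V)$, and it contains $Z_n$. With Proposition \ref{root}, this proves the theorem in these cases.

In case (c) with $n\ge20$, the kernel $\mu_2$ of $\Spin_n\to\HSpin_n$ fixes $V\oplus0$, which has codimension $n$. This $\mu_2$ acts faithfully on $W$ by scalars, so for $w\ne0$ the stabilizer of $(v,w)$ embeds in $(\HSpin_n)_v$. The rest of the nonfree locus thus has codimension at least $c(n)>n$.

\section{Proof of Theorem \ref{MT} for $n=15$ and $16$}

Now let $m=8$ and $\Gamma=\SO_{16}$, so that $N=128$.

\begin{prop}\label{small}
We have $\delta(s)+\rho(s)\ge8$ for every witness $s$ that is not a root element.
\end{prop}

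\begin{proof}
Again Lemma \ref{odd} disposes of $\mu_\ell$ for odd $\ell$. For types $\mathsf A_2$, $\mathsf A_3$ and $\mathsf A_4$, Lemma \ref{typeA} gives the lower bounds
\[
48-44+4,\qquad56-54+6,\qquad56-56+8,
\]
each equal to $8$. For type $\mathsf C_j$ and for $\mu_2$, we get $64-j(15-j)\ge8$.

We are left with $\car k\ne2$ and partitions with $\pi_1\ge3$. Put $\gamma:=z+\rho=z+16-t_1$. By \eqref{dimension}, $\delta+\rho=8+\gamma-f$, so we must show that $f\le\gamma$.

There are $19$ partitions with $\pi_1\in\{3,4\}$. Each is listed below, followed by its value of $\gamma$. On the left is a partition that it dominates, with the bound from Lemma \ref{partitions}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l}
\text{dominates}&f\le&\pi\colon\gamma\\ \hline
(3)&64&(3)\colon94\quad(3,2^2)\colon76\quad(3,2^4)\colon66\quad(3,2^6)\colon64\quad(3^2)\colon74\\
(3^2,2^2)&56&(3^2,2^2)\colon62\quad(3^2,2^4)\colon58\\
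(3^3)&48&(3^3)\colon60\quad(3^3,2^2)\colon54\quad(3^4)\colon52\quad(3^4,2^2)\colon52\quad(3^5)\colon50\\
(3^3)&48&(4^2)\colon58\quad(4^2,2^2)\colon50\quad(4^2,2^4)\colon50\quad(4^2,3)\colon48\\
(3^5)&44&(4^2,3,2^2)\colon46\quad(4^2,3^2)\colon44\quad(4^4)\colon44
\end{array}
\]

Suppose finally that $\pi_1\ge5$. From $o\le t_1$ and $\sum_{i\ge2}t_i^2\ge16-t_1$ we obtain
\begin{equation}\label{gamma}
\gamma\ge24+\tfrac12t_1(t_1-4)\ge22.
\end{equation}
If $\pi_1\ge7$ and $\pi_1+\pi_2\ge12$, then $\pi$ dominates $(7,5)$, so $f\le20$ and we are done. This covers $t_1=2$ and the partition $(11,1^5)$. In the other cases $f\le32$, and we check that $\gamma\ge32$.

If $t_1\ge8$, this follows from \eqref{gamma}. If $t_1=6$, then $t_2\ge2$, so $2z\ge36+12-6$. As $z$ is even, $z\ge22$ and $\gamma\ge32$. If $t_1=4$, the second formula for $z$ in \eqref{dimension} gives
\[
\gamma\ge18+\pi_2+2\pi_3+3\pi_4.
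\]
Either $\pi_1+\pi_2\le11$, in which case $\pi_3+\pi_4\ge5$ and $\pi_2\ge3$, or $\pi_1=\pi_2=6$ and $\pi_3+\pi_4=4$. Both give $\gamma\ge32$.
\end{proof}

\subsection*{The lower bound}
The points of $\PP(V)\times W$ fixed by a root element form the union of the $\PP(V^U)\times U^\perp$ over $U\in\Omega_{16}$. This has codimension at least $32+2-25=9$. By Proposition \ref{small}, the points with $w\ne0$ and nontrivial stabilizer in $\SO_{16}$ therefore lie in a closed set of codimension at least $8$.

For $v\ne0$, the stabilizer of $(v,w)$ in $\Spin_{16}$ embeds in that of $(kv,w)$ in $\SO_{16}$. The subspaces $V\oplus0$ and $0\oplus W$ have codimension at least $16$. So $d\ge8$ for $n=16$. Passing to the fiber over $w_0$ as in \S\ref{large.sec} gives the same bound for $\SO_{15}$ on $\PP(V)$, and hence for $\Spin_{15}$ on $V$.

\subsection*{The upper bound}
Write $W=W_1\perp W_2$, where $W_1$ is spanned by the $e_i,f_i$ with $i\le4$. Correspondingly $\Lambda=\Lambda_1\otimes\Lambda_2$. We may take $V=V_0\oplus V_1$, with
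\[
V_0=\Lambda_1^{\mathrm{even}}\otimes\Lambda_2^{\mathrm{even}},\qquad V_1=\Lambda_1^{\mathrm{odd}}\otimes\Lambda_2^{\mathrm{odd}}.
\]
The kernel of the action of $\Spin(W_1)$ on $\Lambda_1^{\mathrm{even}}$ is a copy of $\mu_2$ that fixes $V_0\oplus W_2$ pointwise.

Let $v_1=1+e_1e_2e_3e_4$ and $v_2=1+e_5e_6e_7e_8$. The maps $W_i\to\Lambda_i^{\mathrm{odd}}$ given by $a\mapsto av_i$ send the hyperbolic basis to the monomial basis, up to signs. So the $64$ root vectors $ab$, with $a$ and $b$ in the hyperbolic bases of $W_1$ and $W_2$, carry $v_1\otimes v_2$ to a basis of $V_1$. The action map $\Spin_{16}\times V_0\to V$ thus has surjective differential at $(1,v_1\otimes v_2)$, and it is dominant.

Consequently, for $v$ in a dense open subset of $V$, there is a translate $gW_2$ such that $(v,w)$ has nontrivial stabilizer for all $w\in gW_2$. The pairs with nontrivial stabilizer and $q(w)\ne0$ then form a set of dimension at least $128+8$. This gives $d\le8$ for $n=16$. Taking the fiber over $w_0$ gives it for $\Spin_{15}$ on $V$, and so also for $\SO_{15}$ on $\PP(V)$. The proof of Theorem \ref{MT} is complete. \qed

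\section{Proof of Theorem \ref{closed}}

A vector is \emph{stable} if its orbit is closed and its stabilizer is finite. Put $r=\lfloor n/2\rfloor$. For a nonzero cocharacter $\la=(\la_1,\dots,\la_r)$ of a fixed maximal torus of $G$, let $V_{\la\ge0}$ be the sum of the weight spaces on which $\la$ is nonnegative. By the Hilbert--Mumford criterion \cite[Th.~2.1]{MFK}, the vectors that are not stable make up the finitely many closed sets $G\cdot V_{\la\ge0}$.

Let $\nu$ be the number of weights of $V$, and $p$ the number of roots, that are negative on $\la$. Since $V_{\la\ge0}$ is preserved by a parabolic subgroup of codimension $p$, the set $G\cdot V_{\la\ge0}$ has codimension at least $\nu-p$. In view of Theorem \ref{MT}, for $n>20$ it suffices to show that $\nu-p\ge c(n)$.

We use the theorem of Erd\H os \cite{Erdos} that a family of subsets of an $s$-element set containing no chain of $t+1$ sets has at most $\Sigma(s,t)$ members, where $\Sigma(s,t)$ is the sum of the $t$ largest binomial coefficients $\binom si$. It implies that, for nonzero real numbers $a_1,\dots,a_s$, at most $\Sigma(s,t)$ of the sums $\pm a_1\pm\dots\pm a_s$ lie in a given $t$-element set. By Pascal's rule, $\Sigma(s,t)/2^s$ does not increase with $s$. We also note that
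\begin{equation}\label{numerics}
\tfrac5{16}N-(4n-20)\ge c(n)\quad\text{and}\quad\tfrac{11}{32}N-\tfrac14(n-1)^2\ge c(n)\qquad(n>20).
\end{equation}
These hold for $n=21$ and $22$, and they persist when $n$ is increased by $2$, which doubles $N$. As $p\le\frac14(n-1)^2$, we are done whenever $\nu\ge\frac{11}{32}N$.

\subsection*{Case: $n$ is odd, or some $\la_i$ is zero}
Let $s$ be the number of nonzero $\la_i$, and let $\varphi$ be the proportion of their signed sums that vanish. All choices of these $s$ signs occur equally often among the weights of $V$, so $\nu=\frac12(1-\varphi)N$.

If $s\ge5$, then $\varphi\le\frac5{16}$ and $\nu\ge\frac{11}{32}N$. If $\la$ is conjugate to $(a,a,0,\dots,0)$, then $\nu=\frac14N$ and $p=2n-7$. In the remaining cases $s\le4$, so $p\le4n-20$, and $\varphi\le\frac38$. The first inequality of \eqref{numerics} applies.

\medskip
From now on $n=2m$ and no $\la_i$ is zero. Changing signs, we assume that all $\la_i$ are positive. A weight of $V$ is recorded by the set $I\subseteq\{1,\dots,m\}$ of its plus signs, and $|I|$ has a fixed parity. The weight is nonnegative when $\sum_{i\in I}\la_i\ge\frac12\sum_{i=1}^m\la_i$.

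\subsection*{Case: $m$ is odd}
Two nonnegative sets are never disjoint, since they would be complementary and so have sizes of different parity. Let $\alpha_j$ be the proportion of negative sets among those of size $j$. Counting disjoint pairs gives $\alpha_j+\alpha_{m-1-j}\ge1$ for $j\le m-1$ of the given parity.

Put $h=(m-1)/2$. For $j<h$ we have $\binom mj\le\binom m{m-1-j}$. Hence $\nu$ is at least the sum of the $\binom mj$ over the $j<h$ of the given parity, plus $\frac12\binom mh$ if $h$ has that parity. For either parity, Pascal's rule now yields
\[
\nu\ge\sum_{i<h}\binom{m-1}i=\frac12\left(N-\binom{m-1}h\right)\ge\frac{11}{32}N.
\]

\subsection*{Case: $m\ge12$ is even}
The set of weights is stable under negation, so $\nu=\frac12(N-N_0)$, where $N_0$ is the number of weights vanishing on $\la$.

If all $\la_i$ are equal, then $N_0\le\Sigma(m,1)\le\frac{924}{2048}N$ and $p=\frac12m(m-1)$. If, say, $\la_1\ne\la_2$, then the four numbers $\pm\la_1\pm\la_2$ are distinct. So $N_0\le\Sigma(m-2,4)\le\frac{792}{2048}N$, while $p\le m(m-1)$. Therefore
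\[
\nu-p\ge\min\left\{\tfrac{562}{2048}N-\tfrac12m(m-1),\ \tfrac{628}{2048}N-m(m-1)\right\}.
\]
For $m=12$ both entries equal $496$, which exceeds $c(24)=471$. The inequality persists when $m$ is increased by $2$, which quadruples $N$. This proves the theorem for $n>20$.

\subsection*{Case $n=20$}
We may take $V=\Lambda^{\mathrm{odd}}$. For a suitable multiple $\la$ of $(1,\dots,1)$ we have $V_{\la\ge0}=\Lambda^1\oplus\Lambda^3\oplus\Lambda^5$, of codimension $130$. We find a $v\in\Lambda^5$ for which multiplication by $v$ is injective as a map $\Lambda^2\to\Lambda^7$. The root vectors $e_ie_j$ then contribute $45$ further dimensions to the image of the differential of $G\times V_{\la\ge0}\to V$ at $(1,v)$. So $G\cdot V_{\la\ge0}$ has codimension at most $85$, as required.

Index the ten vectors $e_i$ by the triples
\[
123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246.
\]
Each symbol lies in five triples, each pair of symbols lies in two, and any two triples meet. For $1\le a\le6$, let $v_a$ be the product of the five $e_i$ whose triple omits $a$, and put $v=\sum v_a$.

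For $a\ne b$, the monomials $v_a$ and $v_b$ together involve eight of the $e_i$, so no monomial of degree $7$ is divisible by both. Hence if $y\in\Lambda^2$ satisfies $yv=0$, then $yv_a=0$ for every $a$. This forces the coefficient of $e_ie_j$ in $y$ to vanish whenever the two triples share a symbol. So $y=0$. \qed

\section{Proof of Corollary \ref{rings}}\label{rings.sec}

View $M$ as an affine space over $\Z$. The set of its points with nontrivial stabilizer is constructible and $G$-stable. Let $Z$ be its closure and put $M^\circ=M\setminus Z$. An irreducible component of $Z$ either lies in the nonfree locus over some $\F_p$, or is flat over $\Z$ with generic fiber in the nonfree locus over $\mathbb Q$. By Theorem \ref{MT}, $Z$ has codimension $d$ in every fiber of $M\to\Spec\Z$.

Over $M^\circ$ the stabilizer group scheme has trivial fibers. It is therefore unramified, and its identity section is a surjective open immersion. So $G$ acts freely on $M^\circ$. It follows that $Q:=M^\circ/G$ is an algebraic space and $M^\circ\to Q$ is a $G$-torsor, see for example \cite[\S2]{First}. By descent, $Q$ is smooth of finite type and of the stated relative dimension.

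Let $E$ be a $G$-torsor over $R$. Twisting $M$ by $E$ gives a vector bundle ${}^EM$ over $\Spec R$, with an open subscheme ${}^EM^\circ$. A section of ${}^EM^\circ$ is a $G$-equivariant map $E\to M^\circ$, and such a map exhibits $E$ as a pullback of $M^\circ\to Q$. To find one, choose a linear surjection $\mathbb A^t_R\to{}^EM$. Let $I\subseteq R[x_1,\dots,x_t]$ be an ideal defining the preimage of ${}^EM\setminus{}^EM^\circ$. That preimage has codimension $d$ in each fiber, so every prime containing $I$ has height at least $d$.

For each minimal prime $P$ over $I$, the set of $a\in R$ with $x_t-a\in P$ is empty or a coset of $P\cap R$. This ideal has infinite index in $R$, because the residue fields are infinite. A group is never the union of finitely many cosets of subgroups of infinite index \cite{Neumann}, so we can choose $a$ with $x_t-a$ in none of these primes. Every prime containing $I$ and $x_t-a$ then has height at least $d+1$. After the substitution $x_t=a$, every prime of $R[x_1,\dots,x_{t-1}]$ containing the image of $I$ again has height at least $d$.

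After $t$ such steps the image of $I$ is an ideal of $R$, and it is the unit ideal since $\dim R<d$. The chosen values of the $x_i$ give the required section.

It remains to recall that $\ed(G)=\dim M-\dim G$ in the listed cases. This is \cite[Cor.~1.3]{GG} in characteristic different from $2$, and \cite[Th.~2.1]{Totaro} for $\Spin_n$ in characteristic $2$. For $\HSpin_n$ in characteristic $2$, the upper bound comes from generic freeness. The lower bound follows from Totaro's theorem and the inequality $\ed(\Spin_n)\le\ed(\HSpin_n)+2^a$ established in its proof, where $2^a$ is the $2$-part of $n$. \qed

\end{document}
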